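\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the universal rigidity of random graphs in $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is 1-universally rigid if the edge lengths of each generic placement of its vertices on the real line determine that placement up to isometry, even in higher dimensions. Gabsdil, Hirschi and Portier recently showed that $G(n,p)$ has this property with high probability when $p\geq C\log n\log\log n/n$. We give an elementary one-page proof of their theorem, which covers all injective placements at once. It consists of a halving argument, the triangle inequality and two union bounds.

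The same argument provides explicit 1-universally rigid graphs of arbitrarily large girth. We also give an elementary proof of their lower bound on the number of edges of a 1-universally rigid graph, and raise its constant from $3/2+1/26$ to $3/2+1/18$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph. Each map $\Phi\colon V\to\R^d$ defines a \emph{$d$-dimensional framework} $(G,\Phi)$. A second framework $(G,\Psi)$, possibly of another dimension, is \emph{equivalent} to $(G,\Phi)$ if $\lVert\Psi(u)-\Psi(v)\rVert=\lVert\Phi(u)-\Phi(v)\rVert$ for all $uv\in E$, and \emph{congruent} to it if this equality holds for all $u,v\in V$. A framework is \emph{universally rigid} if it is congruent to every equivalent framework, in every dimension. The graph $G$ is \emph{1-universally rigid} if $(G,\Phi)$ is universally rigid whenever $\Phi\colon V\to\R$ is \emph{generic}, that is, whenever the numbers $\Phi(v)$, $v\in V$, are algebraically independent over $\mathbb{Q}$.

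The weaker notion of \emph{global rigidity} on the line, in which $\Psi$ also takes values in $\R$, is well understood for random graphs. Benjamini and Tzalik \cite{BT} and Gir\~ao, Illingworth, Michel, Powierski and Scott \cite{GIMPS} treated a fixed injective placement. Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} then showed that, with high probability (w.h.p.), the random graph process is globally rigid for all injective placements as soon as its minimum degree is two. For universal rigidity, Gabsdil, Hirschi and Portier \cite{GHP} proved the following theorem, with an unspecified constant in place of $60$. Our main purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:random}
Let $p\geq 60\log n\log\log n/n$ and $G\sim G(n,p)$. Then w.h.p.\ the framework $(G,\Phi)$ is universally rigid for every injective $\Phi\colon V\to\R$. In particular, $G$ is 1-universally rigid w.h.p.
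\end{theorem}

The proof in \cite{GHP} builds on ideas of Bollob\'as, Brightwell and Ne\v{s}et\v{r}il \cite{BBN}. It uses \emph{stretched cycles}, which are monotone paths closed up by one edge. To find them, it passes to layers of large forward degree and uses the sparsity of small sets to grow paths out of a single vertex. It then puts every pair from two linear-sized sets on a stretched cycle, merges these pairs into a rigid set, and absorbs the other vertices one at a time.

We keep the stretched cycles and the absorption, and replace the rest by two observations. First, instead of growing a large set out of one vertex, one can start from a large set and repeatedly discard its worse half. Only large sets then have to expand, so the degree and sparsity conditions disappear, along with all concentration estimates. Second, it is enough to use stretched cycles through one common edge, and these need no merging. The halving trick itself is not new: similar splitting arguments occur in proofs of connecting lemmas, see for instance \cite{FNNPS}. Our use of it is also close in spirit to Fox's bipartite analogue of Dilworth's theorem \cite{Fox}, where the same scale $n/\log n$ appears.

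The two conditions that remain can be read off from eigenvalues, which leads to the next result.

\begin{theorem}\label{thm:girth}
For every $g$ there is an explicit Ramanujan graph of girth at least $g$ all of whose injective 1-dimensional frameworks are universally rigid.
\end{theorem}

The problem of finding 1-universally rigid graphs of large girth is due to Dantas e Moura, Jord\'an and Silverman \cite{DJS}. Their existence was shown by a probabilistic argument in \cite{GHP}, where explicit examples were asked for.

Finally, Jord\'an and Nguyen \cite{JN} asked whether every 1-universally rigid graph satisfies $|E|\geq 2|V|-3$. The bound $|E|\geq\frac32|V|$ for $|V|\geq6$ was obtained in \cite{DJS}, and improved in \cite{GHP} to $|E|\geq(\frac32+\frac1{26})|V|$ for $|V|\geq7$. The latter proof relies on the Gortler--Thurston characterization of universal rigidity by stress matrices \cite{GT}. We replace this by a direct construction, and gain a little in the final count.

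\begin{theorem}\label{thm:edges}
Every 1-universally rigid graph with $|V|\geq7$ satisfies $|E|\geq(\frac32+\frac1{18})|V|$.
\end{theorem}

\subsection*{Paper organization}
Section~\ref{sec:prelim} fixes notation and records one geometric fact. Theorems~\ref{thm:random} and~\ref{thm:girth} are proved in Section~\ref{sec:random}. Section~\ref{sec:edges}, which is independent of it, contains the proof of Theorem~\ref{thm:edges}. Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Throughout, $n=|V|$ and $\log$ is the natural logarithm. The degree of $v$ is $d(v)$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. We identify $\R$ with the first coordinate axis of $\R^d$. Given $\Phi\colon V\to\R$, a path $v_0\dots v_r$ with $r\geq0$ is \emph{increasing} if $\Phi(v_0)<\dots<\Phi(v_r)$.

\subsection*{A geometric fact}
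It is folklore that a point of the line is determined in $\R^d$ by its distances to two distinct points of the line.

\begin{lemma}\label{lem:two}
Let $x,y,z\in\R$ with $x\neq y$. If $w\in\R^d$ satisfies $\lVert w-x\rVert=|z-x|$ and $\lVert w-y\rVert=|z-y|$, then $w=z$.
\end{lemma}

\begin{proof}
Subtracting the squared equations shows that the first coordinate of $w$ is $z$. Either equation then forces the other coordinates to vanish.
\end{proof}

\section{Universal rigidity of random and Ramanujan graphs in $\R$}\label{sec:random}

We first give a deterministic criterion, and then check it for $G(n,p)$. Its two conditions are those used for global rigidity in \cite[Lemma 2.1]{MNPS}, applied to sets of order $n/\log n$ rather than $n$.

\begin{lemma}\label{lem:criterion}
Let $s=2^k$ for an integer $k\geq0$, and let $G$ be a graph on $n\geq3s(2k+3)$ vertices such that:
\begin{enumerate}
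\item[(P1)] $e(X,Y)>0$ for all disjoint sets $X,Y$ of size $s$;
\item[(P2)] whenever $s\leq|Y|<n$, some vertex outside $Y$ has at least two neighbours in $Y$.
\end{enumerate}
Then $(G,\Phi)$ is universally rigid for every injective $\Phi\colon V\to\R$.
\end{lemma}

The idea is to find one edge $ab$ such that at least $s$ vertices lie on increasing paths from $a$ to $b$. This edge holds all of these paths taut, and (P2) takes care of the other vertices.

\begin{proof}
Choose disjoint blocks $B_0,\dots,B_{2k+2}$ of $3s$ vertices each, placed by $\Phi$ in this order from left to right. Let $M=B_{k+1}$ be the middle block. Say that a set $X$ \emph{reaches} $v$ if some increasing path starts in $X$ and ends at $v$. By (P1),
\begin{equation}\label{eq:step}
\text{a set that reaches at least $s$ vertices of $B_i$ reaches more than $2s$ vertices of $B_{i+1}$.}
\end{equation}

Call a vertex of $B_0\cup B_{2k+2}$ \emph{good} if it is joined by increasing paths to more than $2s$ vertices of $M$. We claim that every set $X_0\subseteq B_0$ of size $s$ contains a good vertex. The set $X_0$ reaches its own $s$ vertices. Suppose that $i<k$ and that $X_i\subseteq X_0$ has size $2^{k-i}$ and reaches at least $s$ vertices of $B_i$. Split $X_i$ into two equal halves. By \eqref{eq:step}, one of them reaches at least $s$ vertices of $B_{i+1}$, and we call it $X_{i+1}$. In the end $X_k$ consists of a single vertex, which is good by one more application of \eqref{eq:step}.

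Thus more than $2s$ vertices of $B_0$ are good, and by symmetry so are more than $2s$ vertices of $B_{2k+2}$. By (P1) there is an edge $ab$ with $a\in B_0$ and $b\in B_{2k+2}$ both good. Since $|M|=3s$, more than $s$ vertices of $M$ lie on increasing paths from $a$ to $b$.

Now let $(G,\Psi)$ be equivalent to $(G,\Phi)$. As $ab$ is an edge, we may apply an isometry so that $\Psi(a)=\Phi(a)$ and $\Psi(b)=\Phi(b)$. If $v$ lies on an increasing path from $a$ to $b$, then the triangle inequality along this path gives
\[
\lVert\Psi(v)-\Phi(a)\rVert\leq\Phi(v)-\Phi(a),\qquad
\lVert\Psi(v)-\Phi(b)\rVert\leq\Phi(b)-\Phi(v).
\]
So $\Psi(v)$ lies in two balls whose only common point is $\Phi(v)$. Hence $Y=\{v:\Psi(v)=\Phi(v)\}$ has more than $s$ elements. By Lemma~\ref{lem:two}, every vertex with two neighbours in $Y$ belongs to $Y$. Therefore $Y=V$ by (P2), that is, $\Psi=\Phi$.
\end{proof}

In both applications $n$ is large, and we let $s=2^k$ be the power of two with
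\begin{equation}\label{eq:s}
\frac{n}{20\log n}<s\leq\frac{n}{10\log n}.
\end{equation}
Then $2k+3\leq2\log_2n+3\leq3\log n$, so $3s(2k+3)\leq n$. Only (P1) and (P2) remain to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By \eqref{eq:s} we have $ps\geq3\log\log n$. So (P1) fails with probability at most
\[
\binom ns^2(1-p)^{s^2}\leq\left(\Big(\frac{en}{s}\Big)^2e^{-ps}\right)^s
\leq\left(\frac{(20e\log n)^2}{(\log n)^3}\right)^s=o(1).
\]
Next, fix a set $Y$ of size $y\geq s$, and note that $py\geq ps\to\infty$. A vertex outside $Y$ has at most one neighbour in $Y$ with probability at most $(1+py)(1-p)^{y-1}\leq e^{-py/2}$, independently of the other vertices outside $Y$. With $t=\min\{y,n-y\}$ we have $\binom ny\leq n^t$ and $y(n-y)\geq tn/2$. So (P2) fails with probability at most
\[
\sum_{y=s}^{n-1}\binom ny e^{-py(n-y)/2}\leq2\sum_{t\geq1}\big(ne^{-pn/4}\big)^t=o(1).
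\]
The theorem now follows from Lemma~\ref{lem:criterion}.
\end{proof}

For the explicit graphs of Theorem~\ref{thm:girth}, and only for these, we quote three classical results.
\begin{enumerate}
\item[(i)] (Lubotzky, Phillips and Sarnak \cite{LPS}; see also \cite[Section 4.2]{DSV}.) Let $\ell,q\equiv1\pmod4$ be distinct primes such that $q>2\sqrt\ell$ and $\ell$ is a square modulo $q$. There is an explicit $(\ell+1)$-regular graph $X^{\ell,q}$ on $q(q^2-1)/2$ vertices, of girth at least $2\log_\ell q$, all but one of whose eigenvalues have absolute value at most $2\sqrt\ell$.
\item[(ii)] (Linnik \cite{Lin}.) There is an absolute constant $L$ such that, for every $m\geq2$, the least prime $q\equiv1\pmod m$ is at most $m^L$.
\item[(iii)] (See \cite[Section 9.2]{AS}.) If all but one of the eigenvalues of a $D$-regular graph have absolute value at most $\lambda<D$, then for all disjoint $X,Y\subseteq V$,
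\[
e(X,Y)\geq\frac Dn|X||Y|-\lambda\sqrt{|X||Y|},\qquad
e(Y,V\setminus Y)\geq\frac{D-\lambda}{n}|Y|(n-|Y|).
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
We may assume $g\geq3$. Let $\ell\equiv1\pmod4$ be a prime that is large in terms of $g$, and let $q$ be the least prime with $q\equiv1\pmod{4\ell^g}$. By quadratic reciprocity $\ell$ is a square modulo $q$, so (i) provides the graph $X^{\ell,q}$, of girth at least $2g$.

Put $D=\ell+1$ and $\lambda=2\sqrt\ell$. By (ii) we have $\log n=O(g\log\ell)$, so $D/\lambda\geq20\log n$ for large $\ell$. Hence $Ds/n>\lambda$ by \eqref{eq:s}, and the first inequality of (iii) gives (P1). Moreover, $(D-\lambda)s/n\geq Ds/(2n)>1$. So the second inequality gives $e(Y,V\setminus Y)>n-|Y|$ whenever $s\leq|Y|<n$, which implies (P2). Thus Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Edge density of universally rigid graphs in $\R$}\label{sec:edges}

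We follow the plan of \cite{GHP}: exclude certain cycles of degree-3 vertices, and then count. The next lemma combines Corollary~4.3 and Lemma~4.4 of that paper, which rest on the analysis of the triangular prism \cite{CCGNT} and on \cite{GT} respectively. (A more technical geometric argument for the latter is mentioned in \cite{GHP} but not given.) We simply move the whole cycle into a hyperplane perpendicular to the line. The starting placement in Case~2 is adapted from \cite{GHP}.

\begin{lemma}\label{lem:cycle}
Let $C=v_1\dots v_kv_1$ be an induced cycle of $G$ whose vertices all have degree three, and let $u_i$ be the neighbour of $v_i$ outside $C$. If $u_i\neq u_{i+1}$ for all $i$ modulo $k$, then $G$ is not 1-universally rigid.
\end{lemma}

\begin{proof}
Write $x_i=\Phi(v_i)$ and $y_i=\Phi(u_i)$. For all $\Phi$ in some nonempty open subset of $\R^V$, we construct an equivalent $\Psi$ that agrees with $\Phi$ outside $C$ and sends $v_1$ off the line. The open set contains a generic $\Phi$. For this choice $\Psi(u_1),\Psi(u_2),\Psi(v_1)$ are not collinear, so $\Psi$ is not congruent to $\Phi$.

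\textbf{Case 1: $k=3$.} Put $\Psi(v_i)=(c,x_i-b,h)$, which preserves the edge lengths of $C$. The lengths of the edges $u_iv_i$ are preserved if
\[
bx_i+cy_i-a=x_iy_i\quad(i=1,2,3),\qquad 2a=b^2+c^2+h^2.
\]
The $u_i$ are distinct, so we may start from $(x_i,y_i)=(i,-1/i)$. These three points are not collinear. Hence the three linear equations for $(a,b,c)$ form a nonsingular system, whose solution is $(1,0,0)$. For all nearby $\Phi$ the solution still satisfies $2a>b^2+c^2$, and we can take $h>0$.

\textbf{Case 2: $k\geq4$.} Place the vertices outside $C$ injectively so that the cyclic sequence $(y_i)$ has at least two ascents and at least two descents. If the $u_i$ are distinct, then $(y_1,y_2,y_3,y_4)=(0,2,1,3)$ ensures this. If $u_i=u_j$ for some $i\neq j$, it is automatic, as each of the two arcs between $i$ and $j$ contains an ascent and a descent. The total ascent equals the total descent, so each $\ell_i=|y_{i+1}-y_i|$ satisfies $0<\ell_i<\frac12\sum_j\ell_j$.

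Put $\Psi(v_i)=(0,r_i\xi_i)\in\R\times\R^3$, where $r_i>0$ and $\xi_i$ is a unit vector. Writing $\theta_i$ for the angle between $\xi_i$ and $\xi_{i+1}$, all edge lengths are preserved if
\[
r_i^2=(x_i-y_i)^2-y_i^2,\qquad
4r_ir_{i+1}\sin^2(\theta_i/2)=(x_{i+1}-x_i)^2-(r_{i+1}-r_i)^2.
\]
Take $x_i=y_i+T$ and let $T\to\infty$. Solving these equations gives $r_i=T+O(1/T)$ and $T\theta_i\to\ell_i$. So for a fixed large $T$ we have
\[
0<\theta_i<\Theta/2\quad\text{for all $i$},\qquad\text{where }\Theta=\theta_1+\dots+\theta_k<\pi,
\]
and by continuity the same holds for all nearby $\Phi$.

It remains to find unit vectors with these angles. Let $j$ be least with $\theta_1+\dots+\theta_j>\Theta/2$. The three numbers $\sum_{i<j}\theta_i$, $\theta_j$ and $\sum_{i>j}\theta_i$ are each at most $\Theta/2$ and have sum $\Theta<\pi$. They are therefore the side lengths of a possibly degenerate triangle on the unit sphere. Subdividing its sides gives $\xi_1,\dots,\xi_k$.
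\end{proof}

We also need two known reductions, whose short proofs we include. The first is \cite[Theorem 8]{DJS}, and we follow the argument given there. The second is a special case of \cite[Lemma 4.1]{GHP}.

\begin{lemma}\label{lem:reduce}
If $G$ is 1-universally rigid, then so is each of the following graphs $G'$:
\begin{enumerate}
\item[(a)] $G-v$, where $v$ has exactly two neighbours $a,b$;
\item[(b)] $G-v-w$ with the edge $ab$ added if it is absent, where $v,w$ are adjacent vertices of degree three with two common neighbours $a,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is a generic placement of $G'$ on the line, and that $\Psi$ is equivalent but not congruent to it. It suffices to extend both to equivalent frameworks of $G$, keeping $\Phi$ generic.

(a) Replace $\Psi$ by $(\Phi,\Psi)/\sqrt2$. This averages squared distances, so the new $\Psi$ is still equivalent and not congruent to $\Phi$, and $\delta=\lVert\Psi(a)-\Psi(b)\rVert>0$. Choose $\Phi(v)$ generically, close to the midpoint of $\Phi(a)$ and $\Phi(b)$ if $\delta\leq|\Phi(a)-\Phi(b)|$, and far away otherwise. Its distances $r,r'$ to these two points satisfy $|r-r'|\leq\delta\leq r+r'$, so $\Psi$ extends to $v$.

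(b) Since $ab$ is an edge of $G'$, we may assume that $\Psi=\Phi$ on $\{a,b\}$. Extend $\Phi$ generically, and set $\Psi=\Phi$ on $\{v,w\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
We show by induction that every 1-universally rigid graph on $n\geq2$ vertices has at least $\min\{2n-3,14n/9\}$ edges. For $n\geq7$ this minimum is $14n/9$, as required.

The case $n=2$ is clear, so let $n\geq3$. Every degree is at least two, since otherwise a vertex could be moved off the line. Each reduction in Lemma~\ref{lem:reduce} leaves at least two vertices, and lowers the number of edges by at least twice the number of deleted vertices. By induction we may thus assume that neither applies. Then every degree is at least three. Moreover, every triangle meets the set $S$ of vertices of degree at least four. Indeed, for a triangle of degree-3 vertices, Lemma~\ref{lem:cycle} forces two of the outside neighbours to coincide, and then (b) applies.

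Let $A$ be the set of degree-3 vertices that lie in a triangle, and let $B$ be the set of those that do not. Each vertex of $A$ has a neighbour in $S$ and at most one neighbour in $B$. The graph induced on $B$ is a forest, as a shortest cycle in it would contradict Lemma~\ref{lem:cycle}. So at least $3|B|-2|B|=|B|$ edges leave $B$. Hence $|A|\leq e(A,S)$ and $|B|\leq|A|+e(B,S)$, and therefore
\[
n\leq|S|+2e(A,S)+e(B,S)\leq\sum_{v\in S}\big(2d(v)+1\big)\leq9\sum_{v\in S}\big(d(v)-3\big)=9(2|E|-3n).
\]
This rearranges to $|E|\geq14n/9$.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection*{The threshold in $G(n,p)$}
It was asked in \cite{GHP} whether the factor $\log\log n$ in Theorem~\ref{thm:random} is needed. Lemma~\ref{lem:criterion} cannot remove it. Its hypotheses force the independence number to be $O(n/\log n)$, which fails w.h.p.\ when $np=o(\log n\log\log n)$.

\subsection*{Large girth and bounded degree}
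The degrees of the graphs in Theorem~\ref{thm:girth} grow with $g$. Are there 1-universally rigid graphs of bounded maximum degree and arbitrarily large girth?

\subsection*{The number of edges}
Theorem~\ref{thm:edges} leaves a wide gap to the bound $2|V|-3$ in the question of Jord\'an and Nguyen. Our arguments only restrict vertices of degree at most three, so closing the gap will require obstructions involving larger degrees.

\end{document}
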